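\documentclass{rspublic}

\newcommand{\Ex}{{\rm E}}
\newcommand{\Sdet}{{\rm Sdet}}
\newcommand{\str}{{\rm str}}
\newcommand{\av}{{\rm av}}

\begin{document}

\title{Resummation and the non-universal spectral statistics of individual quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}{quantum chaos, spectral statistics, quantum graphs, dynamical zeta function, random matrix theory}
Resummed periodic-orbit theory predicts that both the non-oscillatory and the oscillatory spectral correlations of a chaotic system are governed by its dynamical zeta function. We prove this prediction for individual quantum graphs with a fixed number of vertices, a large number $N$ of bonds and typical vertex scattering matrices. The only average taken is over the energy. The result holds for ratios of any number of spectral determinants at classical energy separations, with an error of order $N^{-1/2}$, and needs no assumption about correlations between orbits. We also find the first off-diagonal correction to the mean in closed form. It is fixed by the classical dynamics, but not by the zeta function alone.
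\end{abstract}

\section{Introduction}

The energy levels of a classically chaotic system are correlated in two different ways. Over a few mean spacings their statistics are believed to be universal and to agree with random-matrix theory (RMT) (Bohigas {\it et al.} 1984). Over distances of the order of $\hbar$ divided by a classical time, they carry the imprint of the particular dynamics (Berry 1985). Both statements are meant to apply to one system at a time, with no average other than one over the energy.

Semiclassical methods give a detailed picture. Pairing each periodic orbit with itself yields the leading non-oscillatory part of the two-point function (Hannay \& Ozorio de Almeida 1984, Berry 1985), and orbits that differ in close encounters supply the corrections (Sieber \& Richter 2001). Terms oscillating on the scale of the mean spacing were obtained by Andreev \& Altshuler (1995) for disordered conductors, by Bogomolny \& Keating (1996) for chaotic systems, and to all orders in the universal regime by Heusler {\it et al.} (2007). Keating \& M\"uller (2007) brought the two kinds of term together. Applying the Riemann--Siegel lookalike formula (Berry \& Keating 1990) to the spectral determinant $\Delta(E)$, they arrived at
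\begin{eqnarray}
\label{KM}
\left\langle\frac{\Delta(E+\gamma)\Delta(E-\delta)}{\Delta(E+\alpha)\Delta(E-\beta)}\right\rangle
&\approx&{\rm e}^{iT_H(\alpha+\beta-\gamma-\delta)/2}\,
\frac{z(\alpha+\delta)\,z(\gamma+\beta)}{z(\alpha+\beta)\,z(\gamma+\delta)}\nonumber\\
&&+\{\gamma\to-\delta,\ \delta\to-\gamma\}
\end{eqnarray}
for systems without time-reversal invariance. Here $\hbar=1$, $T_H$ is the Heisenberg time, and $z(\omega)=\zeta(-i\omega)$, where $\zeta$ is the dynamical zeta function. Nagao \& M\"uller (2009) extended the calculation to any number of determinants. Encounter contributions in the universal regime were treated by M\"uller {\it et al.} (2009) and M\"uller \& Novaes (2018); see M\"uller \& Sieber (2026) for a review.

These derivations are heuristic: they retain selected families of orbit pairs, and they discard the cut-off at $T_H/2$ in the resummed series. For individual quantum graphs, Gnutzmann \& Altland (2005) and Pluha\v{r} \& Weidenm\"uller (2014) converted the energy average into a supersymmetric field theory, but its saddle-point evaluation falls short of a proof (see Berkolaiko \& Gnutzmann 2026). Theorems are available for ensembles. Conrey {\it et al.} (2005) evaluated all ratios for the circular unitary ensemble (CUE). Maltsev \& Osman (2026) obtained the RMT variance of mesoscopic statistics for random quantum graphs, and He {\it et al.} (2026) proved bulk universality for random regular graphs. None of these results reaches the system-specific content of (\ref{KM}), and we know of no published proof of that formula for individual systems.

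We here prove (\ref{KM}), and its extension to any number of determinants, for most members of a class of quantum graphs whose classical dynamics is a semi-Markov process on finitely many states. We also take up a question left open by Keating \& M\"uller (2007): does the zeta function control the off-diagonal terms as well?

We shall first describe the graphs and state the result. We then derive an exact form of the resummation, illustrate it for a product of two determinants, and evaluate the mean of the generating function. Applying that evaluation to twice as many determinants will show that individual graphs behave like the mean. Finally, we turn to the off-diagonal terms and the correlation functions.

\section{Graphs and their classical dynamics}

Consider a connected directed graph with $V$ vertices and $N$ bonds (cf.\ Kottos \& Smilansky 1999). The bond $b$ leads from the vertex $o(b)$ to the vertex $e(b)$ and is traversed in time $T_b$. At the vertex $v$, $N_v$ bonds arrive and $N_v$ depart, and a unitary matrix $U_v$ maps arriving amplitudes to departing ones. These blocks make up an $N\times N$ unitary matrix $S$. With $\Theta(E)={\rm diag}({\rm e}^{iET_b})$, the energy levels are the zeros of
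\begin{equation}
\Delta(E)=\det(-S)^{-1/2}{\rm e}^{-iT_HE/2}\det\big(1-S\Theta(E)\big),\qquad T_H=\sum_bT_b .
\end{equation}
This function is real for real $E$, and the mean level density is $\overline\rho=T_H/2\pi$.

We call a non-empty set of all bonds with a given origin and end a {\it bundle}. The semiclassical limit is $N\to\infty$, with $V$ and the pattern of bundles fixed. We assume that the $T_b$ lie in a fixed compact subinterval of $(0,\infty)$ and are rationally independent. We also assume that the fraction of bonds in each bundle has a positive limit, and that the distribution of the $T_b$ in each bundle tends to one with a density.

Classically, a particle arriving at $v$ leaves along each of the $N_v$ bonds with equal probability. For a diagonal matrix $W$ define the $V\times V$ determinant
\begin{equation}
\zeta[W]=\det\Big(\delta_{vw}-\frac1{N_v}\sum_{b:\,w\to v}W_b\Big),\qquad z(\omega)=\zeta[\Theta(\omega)].
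\end{equation}
For ${\rm Im}\,\omega>0$, $z(\omega)$ is the product of $1-|F_p|^2{\rm e}^{i\omega T_p}$ over primitive periodic orbits $p$, where $|F_p|^2$ is the classical probability of $p$. It is therefore the function appearing in (\ref{KM}).

Our object is the generating function
\begin{equation}
\label{Z}
Z=\left\langle\frac{\prod_{i=1}^{2n}\Delta(E+\gamma_i)}{\prod_{k=1}^n\Delta(E+\alpha_k)\Delta(E-\beta_k)}\right\rangle ,
\qquad\langle\ldots\rangle=\lim_{L\to\infty}\frac1L\int_0^L\ldots\,dE .
\end{equation}
The real parts of the offsets are fixed. Those of $\alpha_1,\ldots,\alpha_n,-\beta_1,\ldots,-\beta_n$ are pairwise distinct, and so are those of $\gamma_1,\ldots,\gamma_{2n}$; coincidences between the two lists are allowed. All imaginary parts are $O(1/N)$. Those of the $\alpha_k$ and $\beta_k$ are at least $N^{-r}$, for an arbitrary fixed $r\ge1$, so the smoothing may be far finer than the level spacing.

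The resummed diagonal approximation to (\ref{Z}) is
\begin{eqnarray}
\label{Z0}
Z_0&=&\sum_J\exp\Big\{\frac{iT_H}2\Big(\sum_k(\alpha_k+\beta_k)-\sum_i\gamma_i+\sum_j\gamma_j\Big)\Big\}\nonumber\\
&&\times\frac{\prod_{k,j}z(\alpha_k-\gamma_j)\prod_{i,l}z(\gamma_i+\beta_l)}
{\prod_{k,l}z(\alpha_k+\beta_l)\prod_{i,j}z(\gamma_i-\gamma_j)}\;.
\end{eqnarray}
Here $J$ runs over the $n$-element subsets of $\{1,\ldots,2n\}$, $j$ runs over $J$, and $i$ over its complement. For $n=1$, $\gamma_1=\gamma$ and $\gamma_2=-\delta$, this is (\ref{KM}).

Let the $U_v$ be chosen independently from Haar measure, as in Kottos \& Schanz (2001), and then held fixed. Write $\Ex$ for the expectation over this choice. We shall prove that, for all large $N$,
\begin{equation}
\label{main}
\Ex\,|Z-Z_0|^2\le C/N .
\end{equation}
The same bound holds for any fixed derivative, with respect to the $\alpha_k$ and $\beta_k$, of ${\rm e}^{-iT_H\sum_k(\alpha_k+\beta_k)/2}(Z-Z_0)$. Throughout, $c$ and $C$ denote positive constants independent of $N$.

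We stress that $\Ex$ stands outside the modulus. Thus for every $t>0$, all but a fraction $C/t^2$ of the {\it individual} graphs satisfy $|Z-Z_0|\le tN^{-1/2}$, whereas the terms of $Z_0$ are in general of order one.

\section{Resummation}

It will be essential to allow arguments more general than energy shifts. Let $A_k$, $B_k$ ($k=1,\ldots,n$) and $G_i$ ($i=1,\ldots,2n$) be invertible diagonal matrices, the entries of $A_k$ and $B_k$ having modulus less than one. Set
\begin{equation}
\label{f}
f(S)=\frac{\det(-S^\dagger)^n\prod_{i=1}^{2n}\det(1-SG_i)}{\prod_{k=1}^n\det(1-SA_k)\det(1-S^\dagger B_k)},
\qquad{\cal Z}=\Ex f(S).
\end{equation}
For $A_k=\Theta(\alpha_k)$, $B_k=\Theta(\beta_k)$ and $G_i=\Theta(\gamma_i)$, the ratio in (\ref{Z}) equals
\begin{equation}
\label{pref}
\exp\Big\{\frac{iT_H}2\Big(\sum_k(\alpha_k+\beta_k)-\sum_{i=1}^{2n}\gamma_i\Big)\Big\}\,f\big(S\Theta(E)\big).
\end{equation}

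We use the colour--flavour transformation (Zirnbauer 1996; see Zirnbauer 2021 for its range of validity). Let $\chi_\pm^p$ and $\bar\chi_\pm^p$, $p=1,\ldots,M$, be supervectors with $n$ commuting and $n$ anticommuting components. If $M$ is large enough compared with $n$, then
\begin{eqnarray}
\label{cft}
&&\int_{U(M)}dU\exp\sum_{p,q}\big(\bar\chi_+^pU_{pq}\chi_+^q+\bar\chi_-^qU^*_{pq}\chi_-^p\big)\nonumber\\
&&\quad=\int D(X,\tilde X)\,\Sdet(1-\tilde XX)^M\exp\sum_p\big(\bar\chi_+^pX\chi_-^p+\bar\chi_-^p\tilde X\chi_+^p\big).
\end{eqnarray}
Here $X$ and $\tilde X$ are $(n|n)\times(n|n)$ supermatrices. The boson--boson and fermion--fermion blocks of $X$ are complex matrices $Y$ and $Y'$, with $\|Y\|<1$; those of $\tilde X$ are $Y^\dagger$ and $-Y'^\dagger$. The measure is flat, and normalized so that ${\rm e}^{-\str\tilde XX}$ has integral one. Gnutzmann \& Altland (2005) applied (\ref{cft}) to the bond phases. We apply it to the vertices, where $M=N_v$ is large.

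Choose a set $J$ as in (\ref{Z0}). For $j\in J$, unitarity gives
\[
\det(-S^\dagger)\det(1-SG_j)=\det G_j\,\det(1-S^\dagger G_j^{-1}).
\]
Collect the arguments on the bond $b$ into diagonal supermatrices $x_b=(A_{k,b}\,|\,G_{i,b})$ and $y_b=(B_{l,b}\,|\,G_{j,b}^{-1})$. We write the determinants as Gaussian integrals, apply (\ref{cft}) at each vertex, and carry out the Gaussian integrals bond by bond. This gives
\begin{equation}
\label{int}
{\cal Z}=\prod_{j\in J}\det G_j\int\prod_vD(X_v,\tilde X_v)\,\Sdet(1-\tilde X_vX_v)^{N_v}
\prod_b\Sdet(1-\tilde X_ex_bX_oy_b)^{-1},
\end{equation}
where $o=o(b)$ and $e=e(b)$.

The choice of $J$ is only a choice of coordinates. To see this, introduce
\[
Q_v=\left(\begin{array}{c}X_v\\1\end{array}\right),\qquad\tilde Q_v=(-\tilde X_v,\ 1),\qquad g_b={\rm diag}(x_b,y_b^{-1}).
\]
The integrand of (\ref{int}), including the prefactor, is then $\prod_bK_b$, with
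\begin{equation}
\label{K}
K_b=\frac{\big[\Sdet(\tilde Q_oQ_o)\,\Sdet(\tilde Q_eQ_e)\big]^{1/2}}{B_{1,b}\cdots B_{n,b}\;\Sdet(\tilde Q_eg_bQ_o)} .
\end{equation}
The fermionic entries of $g_b$ are $G_{1,b},\ldots,G_{2n,b}$, whatever $J$ may be. Since as many bonds enter a vertex as leave it, $\prod_bK_b$ is unchanged when one $Q_v$ is multiplied from the right, or one $\tilde Q_v$ from the left, by an invertible supermatrix. We may therefore decide separately at each vertex which $n$ fermionic rows belong to the unit block. We call this the choice of a chart.

A change of chart has the form $X\mapsto(a_1X+a_2)(a_3X+a_4)^{-1}$, where the $a_m$ are the blocks of a permutation of the fermionic rows, and similarly for $\tilde X$. It has three properties.

First, its Berezinian is one. Indeed, its differential is a left and a right multiplication, and each contributes a superdeterminant to the power $n-n=0$. Secondly, the new $Y'$ depends only on the old $Y'$, with no nilpotent terms, because $a_3X+a_4$ is block triangular. The domain of $Y'$ may thus be cut into pieces without creating boundary terms. Thirdly, $Y$ is shifted only by nilpotent terms. This is harmless, because the integrand vanishes at $\|Y_v\|=1$ to order $N_v-O(1)$.

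The fermion--fermion block of $Q_v$ spans an $n$-plane in ${\bf C}^{2n}$. Let $\psi_v(J)$ be its Pl\"ucker coordinates, normalized to form a unit vector. Call two sets {\it neighbours}, $J\sim J'$, if they differ by the exchange of one element. In the chart $J$, the entries of $Y'_v$ are the ratios $\pm\psi_v(J')/\psi_v(J)$ with $J'\sim J$. At each vertex we use the chart of the largest Pl\"ucker coordinate, so that all entries of $Y'_v$ have modulus at most one. Grouping the pieces according to the chart at the first vertex, we obtain
\begin{equation}
\label{resum}
{\cal Z}=\sum_J{\cal Z}_J ,
\end{equation}
where the terms differ from one another only by a permutation of the $G_i$. This is our exact counterpart of Riemann--Siegel resummation.

\section{Product of spectral determinants}

The meaning of (\ref{resum}) is seen most easily for two determinants and a single vertex. In that case a formula of Fyodorov \& Khoruzhenko (2007) gives, for real $\alpha$,
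\begin{equation}
\Ex\,\Delta(E+\alpha)\Delta(E-\alpha)=(N+1)\,{\rm e}^{-iT_H\alpha}\int_0^1dt\prod_b\big(1-t+t{\rm e}^{2i\alpha T_b}\big).
\end{equation}
The variable $t$ corresponds to $|Y'|^2/(1+|Y'|^2)$. Expanding the product, we may read it as the fraction of the bonds used by a pseudo-orbit. The two charts are $t<1/2$ and $t>1/2$, so their common boundary plays the part of the cut-off at $T_H/2$.

The modulus of the product is at most $\exp\{-Nt(1-t){\rm Re}\,z(2\alpha)\}$. For fixed $\alpha\ne0$, only the endpoints therefore matter. They contribute ${\rm e}^{-iT_H\alpha}/z(2\alpha)$ and its complex conjugate, as predicted by Keating \& M\"uller (2007). We now show that the general integral localizes in the same way.

\section{Generating function}

Let $\av$ denote the mean over the bonds of a bundle. We make two assumptions.
\begin{itemize}
\item[(i)] All entries of the $A_k$, $B_k$ and $G_i$ have modulus $1+O(1/N)$.
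\item[(ii)] On every bundle, the Gram matrix with respect to $\av$ of the $2n$ functions $A^*_{k,b},B_{l,b}$ is at least $\eta$ times the identity, and so is that of the $2n$ functions $G_{i,b}$. Here $\eta>0$ is fixed.
\end{itemize}
Both hold for the energy shifts of \S2 when $N$ is large, since exponentials with distinct frequencies are linearly independent on any set of positive measure. We shall see that, uniformly under (i) and (ii),
\begin{equation}
\label{asym}
{\cal Z}=\sum_J\prod_j\det G_j\;
\frac{\prod_{k,j}\zeta[A_kG_j^{-1}]\prod_{i,l}\zeta[G_iB_l]}{\prod_{k,l}\zeta[A_kB_l]\prod_{i,j}\zeta[G_iG_j^{-1}]}+O(1/N).
\end{equation}

To show this, put $\sigma=\max_v\|Y_v\|$ and $\lambda=1-\sigma^2$. Let ${\sf A}_b$ and ${\sf B}_b$ be the $n\times n$ diagonal matrices with entries $A_{k,b}$ and $B_{l,b}$. When the anticommuting variables are set to zero, $K_b$ becomes $H_bF_b$, where
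\begin{eqnarray}
H_b&=&\frac{\big[\det(1-Y_o^\dagger Y_o)\det(1-Y_e^\dagger Y_e)\big]^{1/2}}{\det(1-Y_e^\dagger W_b)},
\qquad W_b={\sf A}_bY_o{\sf B}_b,\\
F_b&=&\sum_Ju_J\prod_{j\in J}G_{j,b},\qquad u_J=\psi_e(J)^*\psi_o(J).
\end{eqnarray}
The second line is the Cauchy--Binet formula, and it shows that $|F_b|\le1+O(1/N)$. We shall find below that $|H_b|\le1$.

The denominator of (\ref{K}) can be expanded without inverting its fermion--fermion block, since
\[
\Sdet^{-1}P=\det(P_{FF}-P_{FB}P_{BB}^{-1}P_{BF})/\det P_{BB}.
\]
Here $\|P_{BB}^{-1}\|\le C/\lambda$ when the anticommuting variables vanish. In the numerator of (\ref{K}), the blocks reduce to $1-Y^\dagger Y\ge\lambda$ and $1+Y'^\dagger Y'\ge1$. Hence all coefficients of the nilpotent part of $K_b$ are at most $C\lambda^{-C}$. The number of anticommuting variables is fixed, so only boundedly many bonds can contribute their nilpotent parts at once. After integration over those variables, the integrand is therefore at most
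\begin{equation}
\label{bound}
CN^C\lambda^{-C}\max_{\cal B}\prod_{b\notin{\cal B}}|H_bF_b| ,
\end{equation}
where ${\cal B}$ runs over sets of at most $C$ bonds. The remaining domain of integration has bounded volume.

We first estimate the factors $H_b$. For strict contractions $Y$ and $W$, Hua's matrix identity reads
\[
(1-W^\dagger Y)(1-Y^\dagger Y)^{-1}(1-Y^\dagger W)=1-W^\dagger W+(Y-W)^\dagger(1-YY^\dagger)^{-1}(Y-W).
\]
Take determinants with $Y=Y_e$ and $W=W_b$. The singular values of $W_b$ do not exceed those of $Y_o$, so
\begin{equation}
|H_b|^{-2}\ge1+\big\|(1-Y_eY_e^\dagger)^{-1/2}(Y_e-W_b)\big\|^2 .
\end{equation}
Now take a bundle ending at a vertex $e$ with $\|Y_e\|=\sigma>0$. Let $p$ and $q$ be unit singular vectors, with $Y_eq=\sigma p$ and $Y_e^\dagger p=\sigma q$. For the bonds of this bundle,
\begin{equation}
\label{H}
|H_b|^{-2}\ge1+|\sigma-p^\dagger W_bq|^2/\lambda .
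\end{equation}
The vectors ${\sf A}_b^\dagger p$ and $\sigma^{-1}Y_o{\sf B}_bq$ have length at most one. The $k$th component of their difference is $p_kA^*_{k,b}$ plus a linear combination of the $B_{l,b}$, with coefficients independent of $b$. Thus, by (ii),
\[
\av\,{\rm Re}(\sigma-p^\dagger W_bq)\ge\frac\sigma2\,\av\big\|{\sf A}_b^\dagger p-\sigma^{-1}Y_o{\sf B}_bq\big\|^2\ge\frac{\eta\sigma}2 .
\]
Each term in the mean on the left is at most $2\sigma$. At least a fraction $\eta/8$ of the terms must therefore be at least $\eta\sigma/4$, and so
\begin{equation}
\label{Hprod}
\prod_{b\notin{\cal B}}|H_b|\le\big(1+\eta^2\sigma^2/16\lambda\big)^{-cN}.
\end{equation}
This absorbs the factor $\lambda^{-C}$ in (\ref{bound}). For any fixed $\sigma_0>0$, the region $\sigma\ge\sigma_0$ contributes $O({\rm e}^{-cN})$.

We turn to the factors $F_b$. By (i) and (ii), $|\av\,G_iG_j^*|\le1-\eta+O(1/N)$ for $i\ne j$. Hence on every bundle
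\begin{equation}
\label{F}
\av|F_b|^2\le\Big(\sum_J|u_J|\Big)^2-\eta\sum_{J\sim J'}|u_J||u_{J'}|+O(1/N).
\end{equation}
Apart from the error term, the right-hand side is a continuous function of the two planes, independent of $N$ and at most one. It equals one only if $|\psi_e(J)|=|\psi_o(J)|$ for all $J$ and no two neighbouring coordinates are both non-zero. In a chart with $\psi_o(J)\ne0$, the latter condition says that $Y'_o=0$. Both planes are then the same coordinate plane.

As the graph is connected, equality on all bundles requires a single coordinate plane $J$ at all vertices. Fix neighbourhoods of these finitely many configurations. Outside them, compactness provides a bundle with $\av|F_b|^2\le1-c$. Since $|F_b|^2\le\exp(|F_b|^2-1)$, the contribution from there is again $O({\rm e}^{-cN})$.

We are left with one small neighbourhood for each $J$, namely that of $X_v=0$ in (\ref{int}). There the integrand is $\prod_j\det G_j\,{\rm e}^{-{\cal S}}$, with
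\begin{equation}
\label{action}
{\cal S}=\sum_{m\ge1}{\cal S}_{2m},\qquad
{\cal S}_{2m}=\frac1m\sum_b\str\big[(\tilde X_oX_o)^m-(\tilde X_ex_bX_oy_b)^m\big].
\end{equation}
Let $\mu$ and $\nu$ label the entries of $x_b$ and $y_b$, and let $\tau_\mu,\tau_\nu$ be $+1$ for bosonic and $-1$ for fermionic entries. The quadratic part couples $\tilde X_{v,\nu\mu}$ to $X_{w,\mu\nu}$ through the matrix
\begin{equation}
\label{M}
M^{\mu\nu}_{vw}=N_v\delta_{vw}-\sum_{b:\,w\to v}x_{\mu b}y_{\nu b}.
\end{equation}
For commuting entries of $X$, assumptions (i) and (ii) give $|\av\,x_\mu y_\nu|\le1-\eta+O(1/N)$. Therefore, for any vector $\xi$,
\[
{\rm Re}\,\xi^\dagger M^{\mu\nu}\xi\ge\frac{\eta-O(1/N)}2\sum_b\big(|\xi_o|^2+|\xi_e|^2\big)\ge cN\|\xi\|^2 .
\]
In particular, the denominators in (\ref{asym}) are bounded away from zero. No condition is needed for the anticommuting entries.

The coefficients of ${\cal S}/N$ are bounded uniformly in $N$. If the neighbourhood is small enough, the quadratic term thus dominates the ordinary part of ${\rm Re}\,{\cal S}$ throughout it. We rescale $X$ and $\tilde X$ by $N^{-1/2}$, which has Berezinian one, and expand $\exp({\cal S}_2-{\cal S})$ in powers of $1/N$. Every coefficient of the remainder after $m$ terms is bounded by $N^{-m}$ times a polynomial times a fixed Gaussian. We therefore obtain an asymptotic series in $1/N$, with leading term
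\[
\prod_{\mu,\nu}(\det M^{\mu\nu})^{-\tau_\mu\tau_\nu}=\prod_{\mu,\nu}\zeta[x_\mu y_\nu]^{-\tau_\mu\tau_\nu}.
\]
The factors $N_v$ have cancelled because $\sum_\mu\tau_\mu=0$. This proves (\ref{asym}).

The expansion may be differentiated with respect to $\alpha_k$ and $\beta_k$. In (\ref{bound}), each derivative costs one more factor $N\lambda^{-C}$ and one more omitted bond. Near $X_v=0$ it brings down a derivative of ${\cal S}$, which starts at second order in $X$ and is $O(1)$ after rescaling.

We shall also need a crude bound that does not use (ii). If the entries of $A_k$ and $B_k$ have modulus at most $1-cN^{-r}$, then $|\sigma-p^\dagger W_bq|\ge c\sigma N^{-r}$ for every bond in (\ref{H}). We may then replace $\eta$ by $cN^{-r}$ inside the bracket in (\ref{Hprod}), and (\ref{bound}) gives
\begin{equation}
\label{crude}
|{\cal Z}|\le N^C .
\end{equation}
The same holds for the derivatives.

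\section{Individual systems}

Since the $T_b$ are rationally independent, $\Theta(E)$ equidistributes on the torus of diagonal unitary matrices $D$ (Barra \& Gaspard 2000). For fixed $S$, the function $f(SD)$ is continuous on this torus. Hence $Z$ is the bounded prefactor in (\ref{pref}) times the average of $f(SD)$ over $D$. Now $SD$ has the same distribution as $S$, so (\ref{asym}) gives
\begin{equation}
\label{mean}
\Ex Z=Z_0+O(1/N).
\end{equation}

To pass to individual graphs, we show that two copies of one graph, at independently chosen energies, decouple. A two-copy strategy of this kind was used for Wigner matrices by Cipolloni {\it et al.} (2023).

Because $\Delta$ is real, $Z^*$ is the generating function with offsets $\alpha_k'=-\beta_k^*$, $\beta_k'=-\alpha_k^*$ and $\gamma_i'=\gamma_i^*$. Likewise, $Z_0^*$ is (\ref{Z0}) with these offsets. Let $f'$ be the corresponding function (\ref{f}). Apart from the prefactors, $\Ex|Z|^2$ is the average over $D$ of
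\begin{equation}
\label{double}
\Ex\,f(S)f'(SD)=(\det D)^{-n}\,{\cal Z}(A,DA';\,B,D^{-1}B';\,G,DG').
\end{equation}
On the right stands the function ${\cal Z}$ of (\ref{f}), with $n$ replaced by $2n$. Its arguments fall into an unprimed and a primed group.

Within each group, the Gram matrices in (ii) do not depend on $D$. The entries connecting the groups are means $\av(D_b^{\pm1}h_b)$, where the $h_b$ are bounded and independent of $D$. The zeta functions in (\ref{asym}) that connect the groups are built from means of the same kind. Let $\varepsilon(D)$ be the largest modulus among all these means. The $D_b$ are independent, with mean zero, so $\varepsilon^2$ has average $O(1/N)$. By Hoeffding's inequality, $\varepsilon$ exceeds a fixed small constant with probability $O({\rm e}^{-cN})$. By (\ref{crude}), that event contributes a negligible amount. On its complement, (ii) holds with $\eta/2$, and we may apply (\ref{asym}) to (\ref{double}).

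A term in the resulting sum is labelled by a set $J$ of unprimed labels and a set $J'$ of primed ones, with $|J|+|J'|=2n$. In the zeta functions involving only one group, $D$ cancels. Each of the others has the form $\zeta[D^{\pm1}h]=1+\ell(D)+O(\varepsilon^2)$, where $\ell$ is linear in the $D_b^{\pm1}$. The term is thus a bounded constant times
\begin{equation}
(\det D)^{|J'|-n}\big(1+\ell_{JJ'}(D)+O(\varepsilon^2)\big),
\end{equation}
where $\ell_{JJ'}$ is linear in the $D_b$ and $D_b^{-1}$. The linear part averages to zero, whatever the power of $\det D$. The remainder averages to $O(1/N)$. The leading part survives only if $|J'|=|J|=n$, and the constant is then the product of the terms $J$ and $J'$ of (\ref{asym}) for the two separate groups. Restoring the prefactors, we find
\begin{equation}
\Ex|Z|^2=|Z_0|^2+O(1/N).
\end{equation}
Together with (\ref{mean}), this proves (\ref{main}).

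For derivatives, we treat the primed offsets as independent variables and differentiate (\ref{double}) in both groups. The functions $h_b$ merely acquire powers of $T_b$, and the argument is unchanged.

\section{Off-diagonal terms}

The next term in the expansion of \S5 multiplies the summand $J$ of (\ref{asym}) by $1+\kappa_J$, leaving an error $O(N^{-2})$. Here $\kappa_J$ is the Gaussian mean of $-{\cal S}_4$. Put
\[
\Gamma^{\mu\nu}=(M^{\mu\nu})^{-1},\qquad\phi_b^{\mu\nu}=x_{\mu b}y_{\nu b}\,\Gamma^{\mu\nu}_{o(b)e(b)} .
\]
The quantity $\phi_b^{\mu\nu}$ is a classical sum over closed paths through the bond $b$. We take the offsets to be such that the inverses exist; the product of $\kappa_J$ with the leading term extends to all others by continuity.

Wick's theorem shows that the mean of $\str(\tilde X_ex_bX_oy_b)^2$ is
\[
\sum_\mu\tau_\mu\Big(\sum_\nu\tau_\nu\phi_b^{\mu\nu}\Big)^2+\sum_\nu\tau_\nu\Big(\sum_\mu\tau_\mu\phi_b^{\mu\nu}\Big)^2 .
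\]
The mean of $\str(\tilde X_oX_o)^2$ is the same expression with $\Gamma^{\mu\nu}_{oo}$ in place of $\phi_b^{\mu\nu}$. Now $\Gamma M=1$ implies that the mean of $\phi_b^{\mu\nu}$ over the bonds leaving $v$ is $\Gamma_{vv}^{\mu\nu}-1/N_v$. The constant $1/N_v$ drops out of the signed sums. Writing ${\rm Var}_v$ for the mean square minus the squared mean over those bonds, without complex conjugation, we obtain
\begin{equation}
\label{kappa}
\kappa_J=\frac12\sum_vN_v\Big[\sum_\mu\tau_\mu{\rm Var}_v\Big(\sum_\nu\tau_\nu\phi^{\mu\nu}\Big)
+\sum_\nu\tau_\nu{\rm Var}_v\Big(\sum_\mu\tau_\mu\phi^{\mu\nu}\Big)\Big].
\end{equation}
This correction to $\Ex Z$ is of order $1/N$. Each product of two factors $\phi_b$ may be pictured as two closed paths meeting in an encounter. For one vertex and equal flight times, (\ref{kappa}) vanishes, in agreement with the exact CUE formula of Conrey {\it et al.} (2005).

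For one vertex and general flight times, $\phi_b={\rm e}^{i\omega T_b}/Nz(\omega)$, where $\omega$ is the relevant combination of offsets. The covariance of ${\rm e}^{i\omega T_b}$ and ${\rm e}^{i\omega'T_b}$ is
\[
z(\omega)+z(\omega')-z(\omega)z(\omega')-z(\omega+\omega').
\]
In this case the zeta function does determine the correction, through its values at sums of the original arguments.

In general it does not. To see this, compare two graphs; rational independence is not needed for statements about $\Ex Z$. The first is a ring of two vertices, joined by one bundle in each direction. Each bundle has $L^2$ bonds, consisting of $L$ copies of each of $L$ flight times. The second graph has one vertex and $L^2$ bonds, whose flight times are the sums of one time from each list. Let $m_1(\omega)$ and $m_2(\omega)$ be the means of ${\rm e}^{i\omega T_b}$ in the two bundles. Both graphs have $z=1-m_1m_2$, and they have the same $T_H$.

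Take $n=1$, with $\alpha$, $\beta$, $\gamma$, $\delta$ having real parts $0$, $\Omega$, $11\Omega$, $-\Omega$. Let first $L\to\infty$ and then $\Omega\to\infty$. By the Riemann--Lebesgue lemma, $m_1$ and $m_2$ tend to zero at every non-zero multiple of $\Omega$, so each ratio of zeta functions in (\ref{KM}) tends to one. On the ring, $\phi_b$ equals ${\rm e}^{i\omega T_b}m_2/L^2z$ in the first bundle and ${\rm e}^{i\omega T_b}m_1/L^2z$ in the second. Hence $L^2\kappa_J\to0$ for both sets $J$. On the single vertex one covariance survives, that between the opposite frequencies $\alpha+\beta$ and $\alpha+\delta$. It gives $L^2\kappa_J\to-1$ for the first term of (\ref{KM}), while the limit for the second term is zero. Systems with identical zeta functions can thus have different off-diagonal terms.

\section{Relation to Keating \& M\"uller}

Let $R(\omega)$ be the connected two-point function of an individual graph at separation ${\rm Re}\,\omega\neq0$, normalized by $\overline\rho^{\,2}$. We smooth the level density with a Lorentzian of half-width ${\rm Im}\,\omega/2$. Its fluctuating part is then
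\[
-\pi^{-1}{\rm Im}\,\partial_E\log\det\big(1-S\Theta(E+i\,{\rm Im}\,\omega/2)\big).
\]
A product of two such logarithmic derivatives contains only positive frequencies in $E$, and so averages to zero. Only the products with a complex conjugate remain, giving
\[
R(\omega)=-\frac2{T_H^2}\,{\rm Re}\,\frac{\partial^2}{\partial\alpha\,\partial\beta}
\Big[{\rm e}^{-iT_H(\alpha+\beta-\gamma-\delta)/2}Z\Big]_{\alpha=\beta=\gamma=\delta=\omega/2}.
\]
The differentiated form of (\ref{main}) now yields
\begin{equation}
\label{R}
\frac{T_H^2}2R(\omega)={\rm Re}\left[\frac{d^2\log z(\omega)}{d\omega^2}-\frac{z'(0)^2\,{\rm e}^{iT_H\omega}}{z(\omega)z(-\omega)}\right]+O(N^{-1/2}),
\end{equation}
with the error understood in the root-mean-square sense. This is the formula of Andreev \& Altshuler (1995) and Bogomolny \& Keating (1996), here established for single graphs. Both of its terms are of order $N^{-2}$ in $R$, so a limit theorem on the scale of the level spacing would not resolve them. Higher correlation functions at distinct energies follow from further derivatives, after inserting cancelling pairs of determinants where necessary.

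Since $z$ has a simple zero at the origin, the small-$\omega$ form of the right-hand side of (\ref{R}) gives $R=-(\sin\epsilon/\epsilon)^2$, with $\epsilon=T_H\omega/2$. This is the RMT expression.

The steps that Keating \& M\"uller (2007) had to assume now have exact counterparts. The additivity of the oscillatory and non-oscillatory terms is the decomposition (\ref{resum}). The removal of the cut-off corresponds to (\ref{Hprod}) and (\ref{F}), which show that the boundaries between charts contribute exponentially little. The diagonal approximation is the Gaussian integral, and the first correction to it is (\ref{kappa}).

\section{Conclusions and outlook}

We have proved that the resummed semiclassical generating function, with all its oscillatory terms and its dynamical zeta functions, describes individual chaotic quantum graphs beyond the universal regime, for any number of spectral determinants. The first off-diagonal correction to the mean is classical too, but it requires the classical propagator and not just its determinant.

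The theorem has definite limits. The scattering matrices are typical rather than explicitly given, the number of vertices is fixed, and time-reversal invariance is broken. Our constants depend on the separations between the offsets, so we make no claim of uniformity down to the level spacing. Extending the estimates to that scale, and to a number of vertices growing with $N$, would be natural next steps towards smooth Hamiltonian systems.

\end{document}
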